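\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\ru}[1]{\lceil #1\rceil}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ddiv}{div}

\begin{document}
\title{The degrees of the generators of a canonical ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

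\begin{abstract}
We give a sharp bound for each degree of a minimal generator of a canonical ring in terms of the
preceding degrees. We also show that, uniformly over all varieties of general type of a given
dimension, the forms of degree $m$ generate all but $O(1/m)$ of the ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By \cite{BCHM10} and \cite{HM10}, the canonical ring
$$
R=R(X,K_X)=\bigoplus_{m\geq 0}H^0(X,\cO_X(mK_X))
$$
of a smooth projective variety $X$ is finitely generated. From dimension three on, the degrees of
the generators are unbounded. The aim of this paper is to show that they nevertheless obey a
universal law:

\begin{theorem}\label{t_gap}
Let $X$ be a smooth projective variety of Kodaira dimension $\kappa\geq 1$, and let
$d_1\leq\dots\leq d_e$ be the degrees of a minimal set of homogeneous generators of $R$. Suppose
that $i<e$ and that the first $i$ generators include $\kappa+1$ algebraically independent
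elements. Then
$$
d_{i+1}\leq N\bigl(1+d_1+(d_{i-\kappa+1}+\dots+d_i)\bigr),
$$
where $N=1$ if $X$ is of general type.
\end{theorem}

In general $N$ is the index of the moduli part of the Iitaka fibration, defined in
\eqref{d_index}. It divides $12$ if $\kappa=\dim X-1$, and by \cite{FM00} it is bounded in terms of
the general fibre. We write $b$ for the smallest degree of a non-zero pluricanonical form on that
fibre.

Our second result says that generators of high degree contribute very little. For a graded subring
$S\subset R$, put $\vol(S)=\limsup\kappa!\dim S_j/j^\kappa$. Let $R[m]$ be the subring generated
by $R_m$.

\begin{theorem}\label{t_volume}
Let $X$ be as in \eqref{t_gap}. Suppose that $R_c$ contains $\kappa+1$ algebraically independent
elements, and put $C=3\kappa c+1$. If $m>C$ is divisible by $b$, then
$$
\vol(R[m])\geq\left(1-\frac Cm\right)^{\kappa}\vol(R).
$$
\end{theorem}

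By \cite{HM06}, \cite{Takayama06} and \cite{Tsuji06}, there is an integer $c_n$ such that
$|c_nK_X|$ is birational for every smooth $n$-fold of general type. For such varieties both
results are therefore uniform:

\begin{corollary}\label{c_uniform}
Let $X$ be a smooth projective variety of general type, of dimension $n$.
\begin{enumerate}
\item Let $D\geq c_n$. If $R$ has no minimal generator whose degree $m$ satisfies
$D<m\leq(n+1)D+1$, then $R$ is generated in degree at most $D$.
\item $d_i\leq 2^{i-1}c_n$ for every $i$.
\item $\vol(R[m])\geq\bigl(1-n(3nc_n+1)/m\bigr)\vol(R)$ for every $m>3nc_n+1$.
\end{enumerate}
\end{corollary}

Part (1) is a persistence theorem, in the spirit of Gotzmann's \cite{Gotzmann78}. If we compute $R$
one degree at a time, it tells us when to stop, without any knowledge of the volume of $X$ or of
the singularities of its canonical model.

The same arguments apply to pairs and to flips. Given degrees $d_1\leq\dots\leq d_i$ and a
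dimension $n$, put
\begin{equation}\label{e_sigma}
\sigma=d_1+(\text{the sum of the $n$ largest of $d_2,\dots,d_i$}),\tag{$\dagger$}
\end{equation}
where we add all of $d_2,\dots,d_i$ if there are fewer than $n$ of them.

\begin{theorem}\label{t_pairs}
Let $(X,\Delta)$ be a log canonical pair of dimension $n\geq1$, projective over an affine variety
$T$. Suppose that $K_X+\Delta$ is big and has a log canonical model over $T$. Let $b=1$ if $\Delta$
has standard coefficients, and otherwise pick $b>0$ such that $b\Delta$ is integral. Put
$$
R=\bigoplus_{m\geq0,\ b\mid m}H^0(X,\cO_X(\rd{m(K_X+\Delta)})).
$$
\begin{enumerate}
\item Let $R'$ be the $R_0$-subalgebra generated by non-zero homogeneous elements of degrees
$0<d_1\leq\dots\leq d_i$, and suppose that $R$ is algebraic over $R'$. If $R'_m=R_m$ for all
$m\leq b(1+\sigma)$, then $R'=R$.
\item If $T$ is a point, then \eqref{t_volume} holds for $R$, with $\kappa=n$.
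\end{enumerate}
\end{theorem}

The log canonical model exists for kawamata log terminal pairs \cite{BCHM10} and for log canonical
flipping contractions \cite{Birkar12}, \cite{HX13}. (Log abundance has recently been announced in
\cite{OpenAI26}; we make no use of it.) For a flip, $R$ is algebraic over $R_0[s]$ for any non-zero
homogeneous $s$ of positive degree. So if $\Delta$ has standard coefficients and $D\geq1$, the
algebra of a flip, for instance of a pl-flip, is generated in degree at most $D$ as soon as it needs
no new generator in the degrees $D<m\leq nD+2$.

Section~\ref{s_examples} examines how sharp these results are. Equality holds in \eqref{t_gap} for
some variety of general type in every dimension. The hypothesis of algebraic independence cannot be
dropped, and the factor $N$ is needed up to a constant. For pairs, the bound in (1) of
\eqref{t_pairs} is attained to within one in arbitrarily large degree, and the rate $1/m$ in (2) is
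optimal.

Two questions remain open for varieties without boundary. For $n$-folds of general type, the
optimal bound for $d_{i+1}/d_i$ as $d_i\to\infty$ is shown only to lie between $\rd{n/2}$ and $n$.
Nor do we know whether the rate $1/m$ is optimal. We should also stress that finite generation is
used here, not reproved.

Earlier effective results need more information about $X$. Green \cite{Green82} bounded the degrees
of the generators when $|K_X|$ is free. Koll\'ar's effective base point free theorem
\cite{Kollar93} gives bounds in terms of the Cartier index of a minimal model, and Cascini and Zhang
\cite{CZ14} deduced bounds for threefolds in terms of the Picard number. Voight and Zureick-Brown
\cite{VZB22} treated orbifold curves, in terms of the orders of the stabilisers. Fujita's
approximation theorem \cite{Fujita94} shows that $\vol(R[m])$ approaches $\vol(R)$, but at a rate
which depends on $X$. For threefolds, Chen and Hacon \cite{CH09} gave uniform lower bounds for the
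plurigenera in terms of the volume. We know of no earlier bound for the gaps between the degrees in
higher dimension.

Here is the idea behind \eqref{t_gap} for a variety of general type. Let $R'$ be the ring generated
by the first $i$ generators, and let $M\leq K_X$ be the semiample $\Q$-divisor which they define on
a resolution. If these generators have no common zero on the canonical model, then a Koszul complex
finishes the proof. Otherwise they have a fixed divisor $Q$ which $M$ does not contract. The
sections of $K_X+\ru{jM}$ are pluricanonical forms, and some of them vanish less along $Q$ than any
element of $R'$ of the same degree. These sections form an $R'$-module, and vanishing shows that it
is generated in degree at most $1+\sigma$. One of its generators must then lie outside $R'$.

Several of the ingredients are borrowed. That adjoint sections belong to $R$ is Shokurov's
saturation property \cite{Shokurov03}. The Koszul argument is a weighted form of
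Castelnuovo--Mumford regularity, as used in \cite{Green82} and \cite{Kollar86}. When $N>1$ we feed
the outcome of that argument back into it, a device modelled on Popa and Schnell \cite{PS14}. The
proof of \eqref{t_volume} combines Okounkov bodies \cite{LM09} with the lifting lemma of
\cite{HM10}.

\section{Notation and conventions}

All varieties are defined over $\mathbb{C}$, and all boundaries are $\Q$-divisors. We follow
\cite{KM98} for singularities of pairs. The \textit{standard coefficients} are $1$ and the numbers
$1-1/k$, for $k$ a positive integer. If $\delta$ is standard, then $\{m\delta\}\leq\delta$ for every
integer $m$.

We regard the sections of $\cO_Z(\rd D)$ as the rational functions $u$ with $\ddiv u+D\geq0$,
together with zero. The pullback of a $\Q$-Cartier divisor to a higher model is often denoted by
the same letter. When an affine base $T$ is given, the words nef, big and ample are meant relative
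to $T$. The multiplier ideal of a $\Q$-divisor $E\geq0$ on a smooth variety is written $\cJ(E)$.

We use two vanishing theorems. Let $Y$ be smooth and projective over $T$.
\begin{itemize}
\item (Kawamata--Viehweg) If $A$ is a nef and big $\Q$-divisor whose fractional part has simple
normal crossings support, then $H^p(Y,\cO_Y(K_Y+\ru A))=0$ for $p>0$.
\item (Ambro and Fujino, \cite[6.3]{Fujino11}) Let $\mu\colon Y\to Z$ be a morphism to a variety
projective over $T$. Let $\Theta$ be a boundary with simple normal crossings support and let $D$ be
a Cartier divisor. If $D-(K_Y+\Theta)$ is the pullback of an ample $\Q$-divisor, then
$H^p(Z,\mu_*\cO_Y(D))=0$ for $p>0$.
\end{itemize}

\section{Preliminary results}

We first isolate the features which are common to all the rings in the introduction.

\begin{definition}\label{d_structure}
Let $b$ and $N$ be positive integers with $b\mid N$. A \textbf{canonical structure of index
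$(b,N)$} consists of a normal variety $Z$ of dimension $n\geq1$, projective over an affine variety
$T$, an ample $\Q$-divisor $P$ on $Z$, a projective resolution $\mu\colon Y\to Z$ and a
decomposition
$$
\mu^*P=K_Y+B+J,
$$
such that
\begin{enumerate}
\item $J$ is nef and $NJ$ is integral;
\item $B$ has simple normal crossings support, and either its coefficients are less than one, or
they are at most one and $J=0$;
\item $\{mP\}\leq\mu_*B$ for every integer $m$ divisible by $b$.
\end{enumerate}
The \textbf{ring} of the structure is $R=\bigoplus_{m\geq0,\ b\mid m}H^0(Z,\cO_Z(\rd{mP}))$.
\end{definition}

The coefficients of $B$ may be negative. We are free to replace $Y$ by a higher log resolution,
pulling back $J$ and $K_Y+B$. In particular we shall always assume that the union of the supports of
$B$, $J$ and $\mu^*P$ has simple normal crossings.

\begin{lemma}\label{l_saturation}
Fix a canonical structure and an integer $m>0$ divisible by $b$. Then
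\begin{enumerate}
\item $H^0(Y,\cO_Y(K_Y+\ru{J+(m-1)P}))\subset R_m$;
\item $H^p(Z,\cO_Z(\rd{mP}))=0$ for $p>0$, if $m>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $K_Y+\ru{J+(m-1)P}=\ru{m\mu^*P-B}$. By (3) of \eqref{d_structure}, the pushforward of this
divisor is at most $\rd{mP}$. This is (1).

Let $S$ be the sum of those components of $B$ of coefficient one along which $m\mu^*P$ is integral,
and put $D=\ru{m\mu^*P-B}+S$. Then $D\geq\rd{m\mu^*P}$, with equality along every divisor which is
not exceptional. Hence $\mu_*\cO_Y(D)=\cO_Z(\rd{mP})$.

If the coefficients of $B$ are less than one, then $S=0$, and (2) follows from Kawamata--Viehweg
vanishing applied over $Z$ and over $T$. If $J=0$, then $\Theta=D-m\mu^*P+B$ is a boundary and
$D-(K_Y+\Theta)=(m-1)\mu^*P$, so that the theorem of Ambro and Fujino applies.
\end{proof}

\begin{lemma}\label{l_koszul}
Let $W$ be a variety of dimension $n\geq1$ and let $\cG_m$, for $m\in b\Z$, be coherent sheaves on
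$W$. Let $0<d_1\leq\dots\leq d_i$ be multiples of $b$, and let
$$
s_j\colon\cG_m\longrightarrow\cG_{m+d_j}\qquad(1\leq j\leq i,\ m\in b\Z)
$$
be commuting injections. Suppose that
\begin{enumerate}
\item each $s_j$ is an isomorphism outside a proper closed subset $\Sigma_j$, independent of $m$,
and $\bigcap\Sigma_j=\emptyset$;
\item there is a number $a$ such that $H^p(W,\cG_m)=0$ for $p>0$ and $m>a$.
\end{enumerate}
If $m>a+\sigma$, where $\sigma$ is given by \eqref{e_sigma}, then
$$
H^0(W,\cG_m)=\sum_j s_jH^0(W,\cG_{m-d_j}).
$$
\end{lemma}
\begin{proof}
Put $\cQ_m=\cG_m/s_1\cG_{m-d_1}$. This sheaf is supported on $\Sigma_1$, so that $H^p(\cQ_m)=0$ for
$p\geq n$. If $m>a+d_1$, then $H^p(\cQ_m)=0$ for all $p>0$, and
\begin{equation}\label{e_quotient}
H^0(\cQ_m)=H^0(\cG_m)/s_1H^0(\cG_{m-d_1}).\tag{$*$}
\end{equation}
Consider the part of degree $m$ of the Koszul complex of $s_2,\dots,s_i$ on $\bigoplus\cQ_m$,
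$$
\cdots\longrightarrow\cK_2\longrightarrow\cK_1\longrightarrow\cQ_m\longrightarrow0,
\qquad
\cK_p=\bigoplus_{2\leq j_1<\dots<j_p}\cQ_{m-d_{j_1}-\dots-d_{j_p}}.
$$
It is exact, because at each point of $\Sigma_1$ one of $s_2,\dots,s_i$ is invertible.

Suppose that $m>a+\sigma$. For $p\leq n$, every degree which occurs in $\cK_p$ is greater than
$a+d_1$. Thus $H^p(\cK_{p+1})=0$ for $1\leq p\leq n-1$, and the same holds for $p\geq n$ for reasons
of dimension. It follows that $H^0(\cK_1)\to H^0(\cQ_m)$ is surjective. Now apply
\eqref{e_quotient} in the degrees $m$ and $m-d_j$.
\end{proof}

\section{Finding a new generator}

The goal of this section is:

\begin{theorem}\label{t_new}
Let $R$ be the ring of a canonical structure of index $(b,N)$ and dimension $n$. Let
$s_1,\dots,s_i\in R$ be non-zero homogeneous elements of degrees $0<d_1\leq\dots\leq d_i$, and put
$R'=R_0[s_1,\dots,s_i]$.

If $R$ is algebraic over $R'$ and $R'\neq R$, then $R'_m\neq R_m$ for some $m\leq N(1+\sigma)$.
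\end{theorem}
\begin{proof}
Pick a common multiple $l$ of the $d_j$ such that $lP$ is Cartier. We may assume that $\mu$ resolves
the linear system spanned by the elements $s_j^{l/d_j}$. Let $lF$ be its fixed divisor on $Y$, and
put
$$
M=P-F.
$$
We may also assume that the union of the supports of $F$, $B$, $J$ and $P$ has simple normal
crossings. The $\Q$-divisors $\ddiv s_j+d_jM$ are effective, and their supports $\Sigma_j$ have no
point in common.

As $R$ is algebraic over $R'$, the free system $|lM|$ is big. So there is a birational morphism
$h\colon Y\to V$ over $T$, with $V$ normal, such that $lM$ is linearly equivalent to the pullback of
an ample Cartier divisor $H$ on $V$.

Suppose first that $F=0$. Then the $s_j$ have no common zero on $Z$. By (2) of
\eqref{l_saturation}, we may apply \eqref{l_koszul} to the sheaves $\cO_Z(\rd{mP})$, with $a=1$. It
follows that $R_m=\sum s_jR_{m-d_j}$ for $m>1+\sigma$. As $R'\neq R$, the two rings must differ in
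some degree $m\leq1+\sigma$.

From now on suppose that $F\neq0$. The divisor $F=P-M$ is effective and nef over $V$. By the
negativity lemma \cite[3.39]{KM98}, it has a component $Q$ which is not contracted by $h$. Put
$$
\gamma=\mult_QF>0,\qquad \alpha=1-\mult_QB+\gamma>0,\qquad x=\mult_QM,
$$
and let $q$ be the denominator of $bx$. Since $K_Y+J=M+F-B$, we have
\begin{equation}\label{e_alpha}
\mult_Q(K_Y+J)=x+\alpha-1.\tag{1}
\end{equation}
Now $N(K_Y+J)$ is integral and $b$ divides $N$, so that $N\alpha\in\frac1q\Z$. Therefore
\begin{equation}\label{e_lower}
\frac1q\leq N\alpha.\tag{2}
\end{equation}

If $u$ is a non-zero rational function, considered in degree $m$, we define its \textit{excess} to
be
$$
\varepsilon(u)=-\mult_Q(\ddiv u)-mx.
$$
The excess of a product is the sum of the excesses. The excess of a sum of terms of the same degree
is at most the largest excess of a term. As $\ddiv s_j+d_jM\geq0$ and $P=M+F$, we have
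\begin{equation}\label{e_excess}
\varepsilon(u)\leq0\ \text{ for }u\in R'_m,\qquad
\varepsilon(u)\leq m\gamma\ \text{ for }u\in R_m.\tag{3}
\end{equation}

\begin{claim}\label{c_section}
Let $t\geq0$ be a rational number such that $\alpha+t\gamma>1/q$. Then there is an element
$u\in R_m$, with $m\leq1+t+\sigma$, such that $\varepsilon(u)\geq1/q$.
\end{claim}
\begin{proof}[Proof of \eqref{c_section}]
For $m\in b\Z$, put
$$
G_m=K_Y+\ru{J+tP+(m-1-t)M}\qquad\text{and}\qquad\cG_m=\cO_Y(G_m).
$$
Multiplication by $s_j$ maps $\cG_m$ into $\cG_{m+d_j}$, and it is an isomorphism outside
$\Sigma_j$. If $m>1+t$, then $J+tP+(m-1-t)M$ is nef and big, so that $\cG_m$ has no higher
cohomology. Hence \eqref{l_koszul} applies with $a=1+t$. Moreover $M\leq P$, so (1) of
\eqref{l_saturation} gives
$$
H^0(Y,\cG_m)\subset R_m\qquad\text{for }m>1+t.
$$

Choose $m_0\in b\Z$ such that $\{m_0x\}=1-1/q$. If $m\equiv m_0$ modulo $l$, then $\{mx\}=1-1/q$ as
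well. By \eqref{e_alpha} and the choice of $t$,
$$
\mult_QG_m=\ru{mx+\alpha+t\gamma-1}\geq\rd{mx}+1=mx+\frac1q.
$$
The sheaf $h_*\cG_{m_0+kl}\simeq h_*\cG_{m_0}\otimes\cO_V(kH)$ is globally generated for $k\gg0$,
and $h$ is an isomorphism at the generic point of $Q$. So for some $m>1+t$ there is a section $u$ of
$\cG_m$ which generates $\cG_m$ at that point. For this section $\varepsilon(u)\geq1/q$.

Take the smallest $m>1+t$ such that $\cG_m$ has a section $u$ with $\varepsilon(u)\geq1/q$. Suppose
that $m>1+t+\sigma$. By \eqref{l_koszul} we may write $u=\sum s_ju_j$, where $u_j$ is a section of
$\cG_{m-d_j}$. As $\varepsilon(s_j)\leq0$, some $u_j$ has excess at least $1/q$. But $m-d_j>1+t$,
and this contradicts the choice of $m$.
\end{proof}

Put $t_0=\max\{0,(1/q-\alpha)/\gamma\}$, and apply \eqref{c_section} with $t$ slightly larger than
$t_0$. As degrees are integers, we obtain $u\in R_m$ such that
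$$
m\leq1+t_0+\sigma\qquad\text{and}\qquad\varepsilon(u)\geq1/q.
$$
By \eqref{e_excess}, $u\notin R'$. If $t_0=0$ there is nothing more to prove.

If $t_0>0$, then the second inequality of \eqref{e_excess} gives
$$
\alpha+t_0\gamma=\frac1q\leq m\gamma\leq(1+t_0+\sigma)\gamma.
$$
Thus $\alpha\leq(1+\sigma)\gamma$. Together with \eqref{e_lower}, this implies that
$$
t_0=\frac{1/q-\alpha}{\gamma}\leq(N-1)\frac\alpha\gamma\leq(N-1)(1+\sigma),
$$
and so $m\leq N(1+\sigma)$.
\end{proof}

\section{Lifting sections along a flag}

This section is devoted to:

\begin{theorem}\label{t_approx}
Let $R$ be the ring of a canonical structure of index $(b,N)$ and dimension $n$, where $T$ is a
point. Suppose that $R_c$ contains $n+1$ algebraically independent elements, and put $C=3nc+1$.

If $m>C$ is divisible by $b$, then $\vol(R[m])\geq(1-C/m)^n\vol(R)$.
\end{theorem}

Let $Y=Y_0\supset Y_1\supset\dots\supset Y_n=\{y\}$ be a flag of smooth irreducible projective
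varieties, where $Y_j$ has codimension $j$. If $E$ is a $\Q$-divisor on $Y$, we define
$\nu(E)=(\beta_1,\dots,\beta_n)$ recursively: $\beta_1=\mult_{Y_1}E$, and $(\beta_2,\dots,\beta_n)$
is the value of $(E-\beta_1Y_1)|_{Y_1}$. The map $\nu$ is $\Q$-linear. It induces a valuation on
sections of line bundles and on rational functions.

\begin{lemma}\label{l_flag}
Let $L$ be a Cartier divisor on $Y$ and let $E\geq0$ be a $\Q$-divisor such that $L-E$ is ample.
Suppose that the entries of $\beta=\nu(E)$ are positive integers.

Then, for all sufficiently small rational $\epsilon>0$, the sheaf
$\cJ((1-\epsilon)E)\otimes\cO_Y(K_Y+L)$ has a section with valuation $\beta-(1,\dots,1)$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put
$$
S=Y_1,\qquad E'=E-\beta_1S,\qquad L'=L-\beta_1S,\qquad D=(1-\epsilon)E'.
$$
By induction $\cJ(D|_S)\otimes\cO_S(K_S+L'|_S)$ has a section $\tau$ with valuation
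$(\beta_2-1,\dots,\beta_n-1)$.

For small $\epsilon$, the divisor $L'-D$ is ample, and $S$ is not contained in the support of $D$.
Under these hypotheses \cite[4.4]{HM10} states that the restriction map
$$
H^0(Y,\cJ_{S,D}\otimes\cO_Y(K_Y+S+L'))\longrightarrow H^0(S,\cJ(D|_S)\otimes\cO_S(K_S+L'|_S))
$$
is surjective. Here
$$
\cJ_{S,D}=g_*\cO_{\tilde Y}(K_{\tilde Y/Y}+\tilde S-g^*S-\rd{g^*D}),
$$
where $g\colon\tilde Y\to Y$ is a log resolution and $\tilde S$ is the strict transform of $S$. This
formula shows that $\cJ_{S,D}\subset\cJ((1-\epsilon\beta_1)S+D)$.

Lift $\tau$ and multiply by the section which defines $(\beta_1-1)S$. The result is a section of
$\cO_Y(K_Y+L)$ with the required valuation. It belongs to the multiplier ideal of
$(\beta_1-\epsilon\beta_1)S+D=(1-\epsilon)E$.
\end{proof}

\begin{proof}[Proof of \eqref{t_approx}]
We may assume that the mobile part $|H|$ of the linear system given by $R_c$ is free on $Y$. Then
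$cP-H\geq0$, and $|H|$ defines a generically finite morphism. Pick general members $H_0,\dots,H_n$
of $|H|$. Put $Y_j=H_1\cap\dots\cap H_j$ for $j<n$, and pick $y\in H_1\cap\dots\cap H_n$. By
Bertini's theorem this is a flag as above, and $y$ lies outside the supports of $H_0$, $cP-H$,
$K_Y$, $J$ and $P$.

Let $\Pi\subset\mathbb{R}^n$ be the closure of the set of points $\nu(E)$, where $E\geq0$ and
$E\sim_\Q P$. By \cite[Theorem A]{LM09}, $\Pi$ is a convex body of Euclidean volume
$P^n/n!=\vol(R)/n!$. The divisors $(H_j+cP-H)/c$ show that $c\Pi$ contains the origin and the
standard basis vectors. Hence
\begin{equation}\label{e_cube}
[0,3]^n\subset3nc\,\Pi.\tag{4}
\end{equation}

Let $A$ be the set of integral points in the interior of $(m-1)\Pi$, and let $\beta\in A$. The
entries of $\beta$ are positive. We first check that there is a $\Q$-divisor $E\geq0$ such that
$\nu(E)=\beta$ and $(m-1)P-E$ is ample.

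The values $\nu(E_1)$, where $0\leq E_1\sim_\Q(m-1)P$, are dense in $(m-1)\Pi$ and closed under
rational convex combinations. So they include every rational point of the interior. As $P$ is big,
there is a $\Q$-divisor $E_2\geq0$ such that $(m-1)P-E_2$ is ample. If $\delta>0$ is small and
rational, then $\beta=(1-\delta)\nu(E_1)+\delta\nu(E_2)$ for some such $E_1$. We take
$E=(1-\delta)E_1+\delta E_2$.

Put $L=\ru{J+(m-1)P}$ and $G=L-J-(m-1)P$. Then $G\geq0$ does not pass through $y$, so that
$\nu(E+G)=\beta$. As $J$ is nef, $L-(E+G)$ is ample. By \eqref{l_flag} and (1) of
\eqref{l_saturation}, $R_m$ contains a rational function with valuation $\beta-(1,\dots,1)$.

Functions with distinct valuations are linearly independent. Taking products, we see that
$\dim R[m]_{jm}$ is at least the number of distinct sums of $j$ elements of $A$.

Let $z\in(m-C)\Pi$. By \eqref{e_cube}, the cube $z+[0,3]^n$ is contained in $(m-1)\Pi$. The centre
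of this cube belongs to a unit lattice cube, whose vertices are therefore in $A$. It follows that
the differences of elements of $A$ generate $\Z^n$, and that the convex hull of $A$ contains a
translate of $(m-C)\Pi$.

By Khovanskii's theorem \cite{Khovanskii92}, the number of sums of $j$ elements of such a set is
asymptotic to $j^n$ times the volume of its convex hull. Hence
$\vol(R[m])\geq(m-C)^n\vol(R)/m^n$.
\end{proof}

\section{Proof of the main results}

Let $X$ be a smooth projective variety with $\kappa\geq1$. We now put a canonical structure on
$Z=\Proj R$.

Pick $k>0$ such that $\bigoplus_jR_{jk}$ is generated by $R_k$. After blowing up $X$, we may assume
that the mobile part of $|kK_X|$ is free and that its fixed part $kE$ has simple normal crossings
support. The mobile part defines the Iitaka fibration $f\colon X\to Z$. Taking $k$th powers shows
that every member of $|mK_X|$ is at least $mE$.

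The generic fibre of $f$ has Kodaira dimension zero. Let $\theta$ be a rational $b$-canonical form
on $X$ which restricts to a non-zero regular form on the generic fibre. Every non-zero element of
$R_m$ has the shape $u\theta^{m/b}$, where $b\mid m$ and $u$ is a rational function on $Z$. Applying
this to a general element of $R_k$, we see that $\ddiv\theta-bE$ is vertical. It is also
$\Q$-linearly equivalent to the pullback of an ample divisor. Hence
$$
\ddiv\theta=b(f^*P+E)
$$
for some ample $\Q$-divisor $P$ on $Z$, and $R_m=H^0(Z,\cO_Z(\rd{mP}))$ whenever $b\mid m$.

The sub-pair $(X,-E)$ is kawamata log terminal, $K_X-E\sim_\Q f^*P$, and $f_*\cO_X(\ru E)$ has rank
one. We may therefore apply Ambro's canonical bundle formula \cite[0.2]{Ambro04}. For a prime
divisor $Q$ over $Z$, let $\lambda_Q>0$ be the log canonical threshold of the pullback of $Q$ with
respect to $(X,-E)$, over the generic point of $Q$. The formula states that on every sufficiently
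high resolution $\mu\colon Y\to Z$ we have
$$
\mu^*P=K_Y+B+J,\qquad B=\sum(1-\lambda_Q)Q,
$$
where $J$ is nef, and that $J$ and $K_Y+B$ pull back to the corresponding divisors on higher models.
We may assume that $B$ has simple normal crossings support.

\begin{definition}\label{d_index}
The integer $N$ of \eqref{t_gap} is the smallest positive multiple of $b$ such that $NJ$ is
integral.
\end{definition}

If $X$ is of general type, then $b=1$ and $J=0$, so that $N=1$.

\begin{lemma}\label{l_iitaka}
These data form a canonical structure of index $(b,N)$, whose ring is $R(X,K_X)$.
\end{lemma}
\begin{proof}
Only (3) of \eqref{d_structure} needs proof. If $m>0$ is divisible by $b$, then
$$
\ru{mf^*P+E}=\frac mb\ddiv\theta-\rd{(m-1)E}\leq\frac mb\ddiv\theta,
$$
so that every section of the left-hand side belongs to $R_m$. Adding to $m$ a large multiple of the
Cartier index of $bP$, times $b$, makes the direct image globally generated. Hence
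$$
f_*\cO_X(\ru{mf^*P+E})\subset\cO_Z(\rd{mP})\qquad\text{for all }m\in b\Z.
$$

Let $Q$ be a prime divisor on $Z$ and let $w=\mult_Q\{mP\}$. Pick a rational function $u$ such that
$\ddiv u+mP=(w-1)Q$ near the generic point of $Q$. Then $u$ is not a section of $\cO_Z(\rd{mP})$ at
that point. So some prime divisor on $X$ which dominates $Q$ has coefficient at most $-1$ in
$(w-1)f^*Q+E$. This implies that $\lambda_Q\leq1-w$, that is, $\mult_QB\geq w$.
\end{proof}

\begin{proof}[Proof of \eqref{t_gap} and \eqref{t_volume}]
Let $R'$ be the ring generated by the first $i$ generators. As $i<e$, we have $R'\neq R$. By
\eqref{l_iitaka} and \eqref{t_new}, $R'_m\neq R_m$ for some $m\leq N(1+\sigma)$, where $\sigma$ is
computed with $n=\kappa$. Since the generators are ordered by degree, $d_{i+1}\leq m$. This proves
\eqref{t_gap}, and \eqref{t_volume} follows from \eqref{l_iitaka} and \eqref{t_approx}.
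\end{proof}

\begin{proof}[Proof of \eqref{c_uniform}]
If $d_{i+1}>c_n$, then the first $i$ generators generate $R_{c_n}$, and so they satisfy the
hypothesis of \eqref{t_gap}. This gives (1). It also gives
$d_{i+1}\leq\max\{c_n,1+d_1+\dots+d_i\}$, and (2) follows by induction. For (3), take $c=c_n$ in
\eqref{t_volume}.
\end{proof}

\begin{proof}[Proof of \eqref{t_pairs}]
Let $(Z,\Delta_Z)$ be the log canonical model and put $P=K_Z+\Delta_Z$. On a log resolution write
$\mu^*P=K_Y+B$, and put $J=0$. By the choice of $b$, we have $\{mP\}\leq\Delta_Z$ whenever
$b\mid m$. We thus obtain a canonical structure of index $(b,b)$ with ring $R$, and we apply
\eqref{t_new} and \eqref{t_approx}.
\end{proof}

\section{Examples}\label{s_examples}

\begin{example}[Equality]
Let $X$ be the double cover of $\PP^n$ branched along a smooth hypersurface of degree $2n+4$. Its
canonical ring has $n+1$ generators of degree one and one of degree $n+2$. So equality holds in
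\eqref{t_gap}.

Equality also holds, with $i=4$, for the canonical threefolds
$$
X_{46}\subset\PP(4,5,6,7,23)\qquad\text{and}\qquad X_{28}\subset\PP(1,3,4,5,14)
$$
of \cite[\S15]{Fletcher00}. In the second example $d_2>1+d_1$, so the bound $1+\sigma$ fails
without algebraic independence.
\end{example}

\begin{example}[Pairs, in large degree]
Let $n\geq2$, $w\geq2$ and $k=nw+1$. Let $X=\PP(1,\dots,1,k)$, with coordinates
$x_1,\dots,x_n,y$, and let $\Delta$ be a general hypersurface of degree $2k$. Then $(X,\Delta)$ is
purely log terminal and $K_X+\Delta=\cO(k-n)$.

The monomials in $R_m$ are those of degree $jk-mn$ in the $x_i$ and degree $m-j$ in $y$, where
$mn/k\leq j\leq m$. The semigroup of such pairs $(m,j)$ is minimally generated by
$$
(1,1),\ (2,1),\ \dots,\ (w,1),\ (k,n),
$$
as consecutive vectors in this list form a basis of $\Z^2$. So $R$ has generators in the degrees
$1,2,\dots,w$, including $n$ of degree $w$, and the next generator has degree $nw+1$. The bound in
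\eqref{t_pairs} is $nw+2$.
\end{example}

\begin{example}[Varieties, in large degree]
Let $n\geq3$ and $r=\rd{n/2}$. Let $k=rw+1$ be a large prime. Choose positive weights
$w_1,\dots,w_n\leq w+1$ such that the first $r$ are equal to $w$ and the others add up to $k$. By
the Reid--Tai criterion, the isolated quotient singularity $\frac1k(w_1,\dots,w_n)$ is canonical.
Let $Z$ be a projective variety with this as its only singular point.

As $\sum w_j\equiv-1$ modulo $k$, the sheaf $\cO_Z(mK_Z)$ is generated near that point by the
monomials of weight $m$ modulo $k$. If $w+1<m<k$, such a monomial is divisible by a coordinate, of
weight $w_j<m$. So the map
$$
\bigoplus_{0<j<m}\cO_Z(jK_Z)\otimes\cO_Z((m-j)K_Z)\longrightarrow\cO_Z(mK_Z)
$$
is surjective.

Let $H$ be a sufficiently ample Cartier divisor and let $X\to Z$ be the double cover branched along
a general member of $|2H|$. Then $X$ has canonical singularities, $K_X$ is ample, and
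$$
R_m=H^0(Z,\cO_Z(mK_Z+mH))\oplus H^0(Z,\cO_Z(mK_Z+(m-1)H)).
$$
For $H$ sufficiently ample, the finitely many surjections above remain surjective on products of
global sections, once each factor is twisted by a positive multiple of $H$. For the second summand
we remove one copy of $H$ from a factor of degree at least two.

Thus $R$ has no minimal generator of degree $w+1<m<k$. It has one of degree at least $k$, since
$K_X$ has index $k$ at the singular points. Letting $k$ tend to infinity, we see that the degrees
are unbounded and that $\limsup d_{i+1}/d_i\geq\rd{n/2}$. In the other direction, \eqref{t_gap}
gives $d_{i+1}\leq nd_i+c_n+1$ whenever $d_{i+1}>c_n$.
\end{example}

\begin{example}[The factor $N$]
Let $N\geq3$, let $k=2N$, and let $\zeta$ be a primitive $k$th root of unity. Let $C$ be the curve
$y^k=g(x)$, where $g$ has $k$ distinct roots $p_1,\dots,p_k$. Let $W\subset\PP^{N-1}$ be the Fermat
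hypersurface of degree $N$, and let $A$ be an elliptic curve.

Let $\Z/k$ act on $C\times W\times A$ by multiplying $y$ by $\zeta$, multiplying one coordinate of
$W$ by $\zeta^{-2}$, and translating $A$ by a point of order $k$. The action is free. Let $X$ be the
quotient.

If $\omega$ is a volume form on $W\times A$, then $y^{2-k}dx\wedge\omega$ is invariant. Computing its
divisor shows that $R$ is the section ring of
$$
P=(k-4)\infty+\frac1k\sum p_j\qquad\text{on }\PP^1.
$$
Here $b=1$ and $B=(1-1/k)\sum p_j$, so that the index \eqref{d_index} is indeed $N$. After the
generators of degree one, the next generator has degree $2N$. The bound in \eqref{t_gap} is $3N$.
\end{example}

\begin{example}[The rate $1/m$]
Let $X=\PP^1$ and $\Delta=(1-1/k)(p_1+\dots+p_l)$, where $k\geq m\geq2$ and $l$ is large. For
$j\leq m$ we have $\rd{j(1-1/k)}/j\leq1-1/m$. So the subring generated in degree at most $m$ has
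volume at most $l(1-1/m)-2$, whereas $\vol(R)=l(1-1/k)-2$. As $k$ and $l$ tend to infinity, the
ratio of these numbers tends to $1-1/m$.

Taking the product with a canonically polarised manifold gives such examples in every dimension.
The rate in (2) of \eqref{t_pairs} is therefore optimal.
\end{example}

\end{document}
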